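\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\hn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\br}[1]{[\![#1]\!]}

\begin{document}

\title{Order one pathwise approximation of degenerate stochastic\\ differential equations without L\'evy area}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Comparing two signals through the ordinary differential equations attached to their log-signatures on dyadic intervals, we show that a Gaussian substitute for L\'evy area gives, after coupling, an error $O(h)$ at each grid time and $O(h\log(1/h))$ uniformly on the grid, with no non-degeneracy assumption on the vector fields. Both rates are optimal. We prove Davie's conjecture on this substitute, and show that the Ninomiya--Victoir scheme has Wasserstein order one on the grid, up to a logarithmic factor.
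\end{abstract}

\section{Introduction}

A scheme for a stochastic differential equation which uses only Brownian increments over steps of length $h$ cannot in general have strong error smaller than $h^{1/2}$ (Clark and Cameron \cite{CC}). The Milstein scheme and the ordinary differential equation (ODE) method of Castell and Gaines \cite{CG} have order one, but they need L\'evy areas, which are expensive to sample \cite{KPW,Wik}. A way around this obstacle is to measure the error in a Wasserstein metric, so that one may choose how the scheme is coupled with the Brownian motion. Cruzeiro, Malliavin \& Thalmaier \cite{CMT}, Alfonsi, Jourdain \& Kohatsu-Higa \cite{AJK} and Davie \cite{DaviePre} obtain rates better than $h^{1/2}$ in this sense for non-degenerate equations. In \cite{DavieKMT}, Davie replaces each area by a conditionally Gaussian variable with the same covariance. Using the dyadic method of Koml\'os, Major and Tusn\'ady \cite{KMT}, he finds a coupling with error $O(h)$ at every grid time, provided that the vector fields and their first brackets span the state space in a quantitative sense. He conjectures that this condition can be removed (see the final remarks of \cite{DavieKMT} and Section 1.3 of \cite{FL}).

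Degenerate equations do behave differently: for them no coupling of the Euler scheme need beat $h^{1/2}$ \cite{DaviePre,FL}. The best result we know for Davie's substitute in this case is due to Flint and Lyons \cite{FL}. They insert it in the ODE method and obtain the rate $h^{1-2/\gamma-\varepsilon}$ for $Lip(\gamma)$ vector fields, which improves on the Euler scheme when $\gamma>4$. Adapting an example of Davie, they also show that the uniform error can be as large as $h\log(1/h)$. (In \cite{DaviePre}, order one is reached for degenerate equations by a different scheme, built on a truncated Fourier expansion of the area.) The loss in \cite{FL} has a simple cause. Two well coupled sequences of areas differ by about $h$ over a long interval, but they also differ by about $h$ over a single step. They are therefore much closer uniformly than in $p$-variation, the metric in which the solution map is known to be locally Lipschitz.

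We avoid $p$-variation distances by going back to the method of Lyons and Yang \cite{LY}, which builds on \cite{Davie08,FV,BGLY}. On each dyadic interval the flow is replaced by the ODE given by the truncated log-signature, and two steps of this ODE are compared with one step. We run their induction with four levels of the log-signature, and with an error in the area that need not shrink with the interval. The use of extra levels to improve a rate appears in Friz \& Riedel \cite{FR} and in \cite{FL}. The cancellations needed at levels three and four come from exchanging the halves of every dyadic interval at random, and integrability comes from a dyadic version of the counting argument of Cass, Litterer \& Lyons \cite{CLL}. To couple the areas we bound a transport cost along an interpolation by a Stein kernel, as in Ledoux, Nourdin \& Peccati \cite{LNP}, Bonis \cite{Bonis} and Fathi \cite{Fathi}, and we distribute the velocity over the dyadic scales. Stein's method was brought to the theorem of \cite{KMT}, in another way, by Chatterjee \cite{Chat}.

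We prove that for every $\gamma>4$ the scheme of Flint and Lyons has error $O(h)$ at each grid time and $O(h\log(1/h))$ uniformly, and that neither rate can be improved. One coupling serves all vector fields, on all Banach spaces. For Davie's own form of the scheme in finite dimension, the same coupling of areas together with his linearisation proves the conjecture for $Lip(2)$ vector fields. The ODE comparison also applies to substitutes which are not Gaussian: we show that a scheme has order one, up to a power of the logarithm, if and only if its area has the covariance of L\'evy area. This covers the scheme of Ninomiya and Victoir \cite{NV}, whose strong order is $1/2$ \cite{AJC}.

\section{Definitions and Notations}

Throughout, $d\geq2$ is the dimension of the Brownian motion, $n\geq2$ is the number of steps, $h:=1/n$ and $L:=\lceil\log_2n\rceil$. We write $|\cdot|$ for norms of vectors and $\|\cdot\|_p$ for the norm in $L^p(\PP)$.

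\subsection{Algebraic Structure}

Let $\cV:=\R e_0\oplus\R^d$, where $e_0$ stands for time and $e_1,\dots,e_d$ is the basis of $\R^d$. We work in the truncated tensor algebra $\R\oplus\cV\oplus\cdots\oplus\cV^{\otimes4}$, with projections $\pi_k$.

\begin{definition}
Let $\g$ be the Lie algebra generated by $\cV$ in the truncated tensor algebra. For $\ell,\ell_0,\ell_1\in\g$, put
\[
\ell_0*\ell_1:=\log(\exp\ell_0\otimes\exp\ell_1),\qquad \hn{\ell}:=\max_{1\le k\le4}|\pi_k\ell|^{1/k}.
\]
A weak geometric $4$-rough path is a continuous path $X$ in $\exp\g$ for which, with $X_{s,t}:=X_s^{-1}\otimes X_t$, the supremum $\|X\|_{4\text{-}var}^4$ of $\sum_i\hn{\log X_{t_i,t_{i+1}}}^4$ over all partitions is finite.
\end{definition}

\begin{notation}
The space of areas is $\cA:=[\R^d,\R^d]$, with orthonormal basis $[e_i,e_j]$, $1\leq i<j\leq d$. Thus $[v,w]_{ij}=v_iw_j-v_jw_i$. We give weight $2$ to $e_0$ and weight $1$ to $e_1,\dots,e_d$. The Brownian scaling $\Lambda_h$ multiplies a tensor of total weight $w$ by $h^{w/2}$.
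\end{notation}

\begin{notation}[blocks]
A block of depth $l\in\{0,\dots,L\}$ is a set $J=\{im+1,\dots,(i+1)m\}\subseteq\{1,\dots,2^L\}$ with $m=2^{L-l}$. We write $l(J)$ for its depth, $|J|=m$ for its size and, if $m>1$, $J_0,J_1$ for its left and right halves. Sums over $m$ run through $1,2,4,\dots,2^L$.
\end{notation}

\subsection{Vector Field and Ordinary Differential Equation}

Let $\cU$ be a Banach space. A map $\cU\to\cU$ is $Lip(k+\beta)$, for an integer $k$ and $\beta\in(0,1]$, if it is bounded together with its first $k$ Fr\'echet derivatives, and the last of these is $\beta$-H\"older. Let $f$ be a linear map from $\cV$ to the $Lip(\gamma)$ vector fields on $\cU$, where $\gamma>4$, and let $|f|_\gamma$ be its norm.

\begin{definition}
Regard $f(v)$ as a first order differential operator. Define $\varphi_a:\cU\to\cU$, linearly in the tensor $a$, by $\varphi_1:=\Id$ and $\varphi_{v_1\otimes\cdots\otimes v_k}:=f(v_1)\cdots f(v_k)\Id$. For $\ell\in\g$, let $E_\ell$ be the time one map of the ODE $\dot y=\varphi_\ell(y)$.
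\end{definition}

For $a\in\cV^{\otimes k}$, $k\geq 1$, the map $\varphi_a$ is $Lip(\gamma-k+1)$. Lie elements act as first order operators, so
\begin{equation}\label{lie}
D\varphi_a\,\varphi_{\pi_j\ell}=\varphi_{\pi_j\ell\otimes a},\qquad \ell\in\g,\quad a\in\cV^{\otimes k},\quad j+k\le4.
\end{equation}
We use the following case of the main theorem of \cite{LY} (see also \cite{BGLY}). If $X$ is a weak geometric $4$-rough path, then $dY=f(Y)dX$ has a unique solution for each initial value, and for an absolute constant $C$,
\begin{equation}\label{LYest}
|Y_t-E_{\log X_{s,t}}(Y_s)|\le C(\omega^{5/4}\vee\omega^4),\qquad \omega:=|f|_\gamma^4\|X\|^4_{4\text{-}var,[s,t]}.
\end{equation}
When $X_u=\exp(u\ell)$, the solution is $Y_u=E_{u\ell}(Y_0)$.

\subsection{Approximation Scheme}

\begin{definition}[step]
A step is a random weak geometric $4$-rough path $Z$ on $[0,1]$ such that $\|Z\|_{4\text{-}var}$ has all moments and
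\[
\log Z_{0,1}=e_0+W+B+P+(\text{terms of weight at least }4),
\]
where the increment $W$ is standard Gaussian in $\R^d$, the area $B\in\cA$ satisfies $\E[B|W]=0$ and $\E e^{c|B|}<\infty$ for some $c>0$, and $P$ has weight $3$ and mean zero.
\end{definition}

\begin{definition}[scheme]
Let $Z_1,\dots,Z_n$ be independent copies of a step. Solve $dY=f(Y)dX$ from $y_0\in\cU$, with $X$ the concatenation of $\Lambda_hZ_1,\dots,\Lambda_hZ_n$. The values $y_k$ reached after $k$ pieces form the scheme generated by the step.
\end{definition}

We have three examples in mind. In each, $P$ vanishes or is centred by reflection symmetry.

The \emph{Brownian step} is the Stratonovich signature of time and Brownian motion. Its area is the L\'evy area $A$, with $\Cov(A)=\frac14\Id$. It generates the exact solution, which we denote by $Y_{kh}$. In finite dimension this is the solution of the Stratonovich equation with drift $f(e_0)$ and diffusion fields $f(e_1),\dots,f(e_d)$ \cite{FV}.

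An \emph{ODE step} is $Z_u=\exp(u(e_0+W+B))$. It generates
\begin{equation}\label{scheme}
y_k=E_{he_0+\sqrt hW_k+hB_k}(y_{k-1}).
\end{equation}
The scheme of \cite{FL} is (\ref{scheme}) with Davie's \emph{Gaussian substitute}
\begin{equation}\label{subst}
B=[z,W]+z',
\end{equation}
where $z\in\R^d$ and $z'\in\cA$ are centred Gaussian with covariance $\frac1{12}\Id$, and $W,z,z'$ are independent.

The \emph{Ninomiya--Victoir step} is the signature of the polygon with sides $\frac12e_0,W^1e_1,\dots,W^de_d,\frac12e_0$, taken in this order or in the reverse order according to an independent fair sign. Its area is $\pm\frac12\sum_{i<j}W^iW^j[e_i,e_j]$, which has covariance $\frac14\Id$.

\begin{definition}[universal error bounds]
Suppose that the steps of two schemes $y,y'$ are coupled, and let $\gamma>4$, $K>0$. Random variables $R_1,\dots,R_n$ are universal error bounds if, almost surely, $|y_k-y_k'|\le R_k$ for all $k$, all Banach spaces $\cU$, all $f$ with $|f|_\gamma\le K$ and all initial values $y_0=y_0'$.
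\end{definition}

\section{Main Result}

\begin{theorem}\label{ThmGauss}
For each $n$, the scheme (\ref{scheme}) with the Gaussian substitute (\ref{subst}) can be coupled with the exact solution, keeping the same increments, so that the following holds. For all $\gamma>4$ and $K>0$ there are universal error bounds $R_k$ such that, for every $p<\infty$,
\[
\max_{k\le n}\|R_k\|_p\le Ch,\qquad \Big\|\max_{k\le n}R_k\Big\|_p\le Ch\log n,
\]
where $C$ depends only on $d,\gamma,K,p$.
\end{theorem}

\begin{remark}
In particular, the Wasserstein distance of order $p$ between the laws of $(y_k)_{k\le n}$ and $(Y_{kh})_{k\le n}$, for the maximum norm, is $O(h\log(1/h))$. Since the bounds are universal, $f$ and $y_0$ may also depend on the whole of the noise.
\end{remark}

Davie states his conjecture for the Milstein form of the scheme. Let $\sigma_1,\dots,\sigma_d$ be vector fields on $\R^e$, let $\sigma_{ij}:=D\sigma_j\,\sigma_i$, and put
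\begin{equation}\label{milstein}
x_k=x_{k-1}+\Big(\sqrt h\sum_iW_k^i\sigma_i+\frac h2\sum_{i,j}(W_k^iW_k^j-\delta_{ij})\sigma_{ij}+h\sum_{i<j}(B_k)_{ij}(\sigma_{ij}-\sigma_{ji})\Big)(x_{k-1}).
\end{equation}

\begin{theorem}[Davie's conjecture]\label{ThmDavie}
Suppose that the $\sigma_i$ are $Lip(2)$ and that $B$ is given by (\ref{subst}). For each $n$ there is a coupling with a Brownian motion $\mathsf W$ such that the solution of the It\^o equation $dx=\sum_i\sigma_i(x)d\mathsf W^i$, $x(0)=x_0$, satisfies
\[
\max_{k\le n}\|x(kh)-x_k\|_p\le Ch
\]
for every $p<\infty$, with $C$ independent of $n$.
\end{theorem}

\begin{theorem}\label{ThmGeneral}
Let $Z$ be any step with $\Cov(B)=\frac14\Id$. For each $n$, its scheme can be coupled with the exact solution, keeping the same increments, so that for all $\gamma>4$ and $K>0$ there are universal error bounds with
\[
\Big\|\max_{k\le n}R_k\Big\|_p\le Ch(\log n)^4
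\]
for every $p<\infty$. Here $C$ depends only on $\gamma,K,p$ and the law of $Z$.
\end{theorem}

This applies to the Ninomiya--Victoir scheme, and to (\ref{scheme}) when the coordinates of $B$ are independent fair tosses $\pm\frac12$. We do not claim that the exponent $4$ is optimal. The rates in Theorem \ref{ThmGauss} are optimal, and the covariance condition is necessary:

\begin{theorem}\label{ThmLower}
There are smooth compactly supported vector fields on $\R^d\oplus\cA$ with the following properties, for $y_0=0$, some $c>0$ depending on the step, all large $n$ and every coupling.

(i) For the scheme of Theorem \ref{ThmGauss}, each of the events $|Y_h-y_1|\ge ch$ and $\max_k|Y_{kh}-y_k|\ge ch\log n$ has probability at least $c$.

(ii) For a step with $\Cov(B)\ne\frac14\Id$, the event $\max_k|Y_{kh}-y_k|\ge ch^{3/4}$ has probability at least $c$.
\end{theorem}

The logarithmic bound in (i) is the example of \cite{DavieKMT,FL}, localised so that the vector fields are bounded. The four theorems are proved in Section \ref{SecEnd}.

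\section{Proofs}

The value of $C$ may vary between occurrences. It can depend on $d,\gamma,K$, on the laws of the steps and on fixed moment exponents, but never on $n$ or $\cU$. In Section \ref{SecAreas} the dependence on the exponent $q$ is displayed. We may assume that $4<\gamma\le5$ and that $p$ is large.

\subsection{Preparation}

We always compare two sets of data. Each object $A$ built from the first set has a companion $A'$, built in the same way from the second.

\begin{notation}
For maps $A,A'$ on $\cU$ and $\eta\ge0$, let $\br{A}_\eta$ be the least $M$ such that
\[
|A(y)|\vee|A'(y)|\le M,\qquad |A(y)-A'(y')|\le M(|y-y'|+\eta),\qquad\forall y,y'\in\cU.
\]
We say that a tensor $a$ has size $(r,\eta)$ if $|\pi_ka|\vee|\pi_ka'|\le Cr^k$ and $|\pi_k(a-a')|\le C\eta r^k$ for $1\le k\le4$.
\end{notation}

The next lemma is the comparison of two steps with one step from \cite{LY}, in the form we need.

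\begin{lemma}\label{LemTwo}
Let $r\le1$, and let $\ell,\ell_0,\ell_1\in\g$ have size $(r,\eta)$. Then
\begin{equation}\label{euler}
\br{E_\ell-\Id}_\eta\le Cr,\qquad \br{E_\ell-\varphi_{\exp\ell}}_\eta\le Cr^\gamma.
\end{equation}
There is a constant $C_0$ such that, for maps $Q_0,Q_1$ with $\br{Q_0}_\eta\le r$,
\begin{equation}\label{twostep}
\br{(E_{\ell_1}+Q_1)\circ(E_{\ell_0}+Q_0)-E_{\ell_0*\ell_1}}_\eta\le(1+C_0r)\big(\br{Q_0}_\eta+\br{Q_1}_\eta\big)+C_0r^\gamma.
\end{equation}
\end{lemma}

\begin{proof}
We omit the index $\eta$. The bracket is subadditive, the bracket of a product is at most twice the product of the brackets, and
\begin{equation}\label{comp}
\br{A\circ(\Id+P)}\le\br{A}(1+\br{P}).
\end{equation}
Size $(r,\eta)$ is preserved by exponentials, logarithms and products. Let $a$ be the level $k\geq1$ part of a tensor of this size. Then $\br{\varphi_a}\le Cr^k$, and $\br{D\varphi_a}\le Cr^k$ if $k\le3$. If $D\varphi$ is bounded and $\beta$-H\"older, then replacing $w$ by $w'$ and integrating from $x'$ to $x$ gives
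\[
|\varphi(x+w)-\varphi(x)-\varphi(x'+w')+\varphi(x')|\le\|D\varphi\|_\infty|w-w'|+\|D\varphi\|_{\beta\text{-H\"ol}}|w'|^\beta|x-x'|.
\]
Put $\beta_k:=1$ for $k\le3$ and $\beta_4:=\gamma-4$. Treating $\varphi_{a-a'}$ by its Lipschitz bound, we obtain, when $\br{P}\le C$,
\begin{equation}\label{four}
\br{\varphi_a\circ(\Id+P+Q)-\varphi_a\circ(\Id+P)}\le Cr^k\big(\br{Q}+\br{Q}^{\beta_k}\big).
\end{equation}

Gronwall's inequality gives $\br{E_{s\ell}-\Id}\le Cr$ for $s\in[0,1]$. Let $g\in\exp\g$ have size $(r,\eta)$, put $g_s:=\exp((1-s)\ell)\otimes g$, and define
\[
\psi_s:=\sum_{k=0}^3\varphi_{\pi_kg_s}\circ E_{s\ell}+\varphi_{\pi_4g_s}.
\]
Since $\dot g_s=-\ell\otimes g_s$, identity (\ref{lie}) gives
\[
\dot\psi_s=\big(\varphi_{\pi_4(\ell\otimes g_s)}\circ E_{s\ell}-\varphi_{\pi_4(\ell\otimes g_s)}\big)+\sum_{k\le3,\ j\le4,\ j+k\ge5}(D\varphi_{\pi_kg_s}\,\varphi_{\pi_j\ell})\circ E_{s\ell}.
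\]
The first term has bracket at most $Cr^\gamma$ by (\ref{four}), and the sum has bracket at most $Cr^5$ by (\ref{comp}). Moreover $\psi_0=\varphi_{\exp\ell\otimes g}$, and $\br{\psi_1-\varphi_g\circ E_\ell}\le Cr^\gamma$ by (\ref{four}). Hence
\begin{equation}\label{taylor}
\br{\varphi_g\circ E_\ell-\varphi_{\exp\ell\otimes g}}\le Cr^\gamma.
\end{equation}
The case $g=1$ completes (\ref{euler}).

Now put $g:=\exp\ell_1$, $\ell:=\ell_0*\ell_1$ and $\Phi:=E_{\ell_0}+Q_0$. The map in (\ref{twostep}) equals
\[
Q_1\circ\Phi+(\varphi_g\circ\Phi-\varphi_g\circ E_{\ell_0})+(E_{\ell_1}-\varphi_g)\circ\Phi+(\varphi_g\circ E_{\ell_0}-\varphi_{\exp\ell})+(\varphi_{\exp\ell}-E_\ell).
\]
The first term has bracket at most $(1+Cr)\br{Q_1}$. The level zero part of the second is $Q_0$, so by (\ref{four}) its bracket is at most $(1+Cr)\br{Q_0}+Cr^\gamma$. The other three are bounded by $Cr^\gamma$, by (\ref{comp}) and (\ref{taylor}).
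\end{proof}

\subsection{Continuity of solution in the accumulated area}

Let $\lambda_j,\lambda_j'\in\g$, $1\le j\le2^L$, be deterministic, with $\pi_1\lambda_j=\pi_1\lambda_j'$. For a block $J$, let $\ell_J$ be the ordered $*$-product of the $\lambda_j$, $j\in J$, and let $\Phi_J$ be the composition of the $E_{\lambda_j}$, earliest first. As the first levels agree,
\[
D_J:=\pi_2(\ell_J-\ell_J')=\sum_{j\in J}\pi_2(\lambda_j-\lambda_j').
\]
Let $D(k)$ be the same sum over $j\le k$.

Since $\gamma>4$, we can fix $\mu\in(2,3)$ and $\alpha\in(0,\frac12)$ with $\kappa:=2^{1-\alpha(\gamma-\mu)}<1$. Put $M:=2C_0/(1-\kappa)$, and fix $r_0\in(0,1]$ with $\kappa(1+C_0r_0)\le(1+\kappa)/2$ and $Mr_0^{\gamma-1}\le1$.

\begin{notation}
A block $I$ is regular if $\hn{\ell_J}\vee\hn{\ell_J'}\le r_02^{-\alpha(l(J)-l(I))}$ for all blocks $J\subseteq I$. Let $N$ be one plus the number of irregular blocks, and put
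\[
\delta:=\max_J\max_{k=2,3,4}2^{\alpha(k-\mu)l(J)}|\pi_k(\ell_J-\ell_J')|.
\]
\end{notation}

For $k=2$ the exponent is negative, so $\delta$ allows the error in the area to grow as the block shrinks.

\begin{lemma}\label{LemDet}
Suppose that all blocks of size one are regular. Let $y_0=y_0'$ and
$|y_j-E_{\lambda_j}(y_{j-1})|\vee|y_j'-E_{\lambda_j'}(y_{j-1}')|\le\rho_j$ for all $j$. Then, for all $k$,
\[
|y_k-y_k'|\le e^{CN}\Big(\delta+|D(k)|+\sum_j\rho_j\Big).
\]
\end{lemma}

\begin{proof}
A block contained in a regular block is regular. So the maximal regular blocks partition $\{1,\dots,2^L\}$, there are $N$ of them, and their depths are less than $N$. For $J$ contained in such a block $I$, put
\[
r_J:=r_02^{-\alpha(l(J)-l(I))},\qquad \eta_J:=\bar\delta r_J^{-\mu},\qquad\text{where }\bar\delta:=r_0^{-2}2^N\delta.
\]
Then $|\pi_k(\ell_J-\ell_J')|\le\eta_Jr_J^k$. Thus $\ell_J,\ell_{J_0},\ell_{J_1}$ have size $(r_J,\eta_J)$, with constant $2$. We claim that
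\begin{equation}\label{induct}
\br{\Phi_J-E_{\ell_J}}_{\eta_J}\le Mr_J^\gamma.
\end{equation}
The left side vanishes when $|J|=1$. Suppose that the claim holds for $J_0$ and $J_1$. Since $\eta_{J_i}=2^{\alpha\mu}\eta_J$,
\[
\br{\Phi_{J_i}-E_{\ell_{J_i}}}_{\eta_J}\le2^{\alpha\mu}M(2^{-\alpha}r_J)^\gamma=\tfrac12\kappa Mr_J^\gamma\le r_J.
\]
By (\ref{twostep}), the left side of (\ref{induct}) is at most $(\kappa(1+C_0r_0)M+C_0)r_J^\gamma\le Mr_J^\gamma$. This proves the claim.

The tensors $\exp\ell_J$ and $\exp\ell_J'$ agree at level one and differ by $D_J$ at level two. So (\ref{euler}) and (\ref{induct}) give
\begin{equation}\label{local}
|\Phi_J(y)-\Phi_J'(y')-(y-y')-\varphi_{D_J}(y)|\le Cr_J|y-y'|+C\bar\delta r_J^{3-\mu},\qquad |D_J|\le\bar\delta r_J^{2-\mu}.
\end{equation}
Comparing each sequence with itself, we also see that $\Phi_J-\Id$ and $\Phi_J'-\Id$ are bounded by $Cr_J$ and have Lipschitz constant at most $Cr_J$.

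An interval of integers meets each maximal regular block in a disjoint union of blocks, at most two of each depth. Hence the composition of the $E_{\lambda_j}$ over any interval has Lipschitz constant at most $e^{CN}$, and likewise for the $E_{\lambda_j'}$. By telescoping, the errors $\rho_j$ move $y_k$ and $y_k'$ by at most $e^{CN}\sum_j\rho_j$. We may therefore assume $\rho_j=0$.

Write $\{1,\dots,k\}$ as a union of consecutive blocks $J^1,\dots,J^s$: first some maximal regular blocks, then blocks of strictly increasing depth inside the next one. For $i\geq1$ write $r_i$ and $D_i$ for $r_{J^i}$ and $D_{J^i}$. The $r_i$ equal $r_0$ at most $N$ times, and then decrease at least geometrically. Let $z_i,z_i'$ be the two positions after $J^i$, and put $w_i:=z_i-z_i'$. Iterating (\ref{local}) gives first
\[
|w_i|\le e^{CN}\bar\delta\sum_{1\leq j\le i}r_j^{2-\mu}\le e^{CN}\bar\delta r_i^{2-\mu}.
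\]
We insert this in the right side of (\ref{local}), and use $|z_{i-1}-z_s|\le C\sum_{j\ge i}r_j\le CNr_i$. The result is
\[
|w_i-w_{i-1}-\varphi_{D_i}(z_s)|\le e^{CN}\bar\delta r_i^{3-\mu}.
\]
Since $\mu<3$ and $\sum_iD_i=D(k)$, summation yields $|w_s-\varphi_{D(k)}(z_s)|\le e^{CN}\delta$.
\end{proof}

\subsection{From coupling of areas to coupling of solutions}

\begin{lemma}\label{LemTransfer}
Let $Z,Z'$ be steps. Suppose that $(W_j,B_j)_{j\le2^L}$ and $(W_j,B_j')_{j\le2^L}$ are defined on one probability space, and that each sequence is i.i.d.\ with the law prescribed by its step. Suppose that $\Delta_J:=\sum_{j\in J}(B_j-B_j')$ satisfies $\|\Delta_J\|_q\le\varepsilon_q(|J|)$ for all blocks $J$ and all $q\geq2$. Then the two schemes can be coupled, with the same increments, so that for all $\gamma,K$ there are universal error bounds with the following property. For each $p$ there is $q=q(p,\gamma)$ such that, with $a:=1+\sum_m\varepsilon_q(m)$,
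\[
\max_k\|R_k\|_p\le Cha,\qquad\Big\|\max_kR_k\Big\|_p\le Ch\Big(a+L+\sum_{m\ge L}\varepsilon_{q\vee L}(m)\Big).
\]
\end{lemma}

\begin{proof}
Complete the two sequences to i.i.d.\ sequences of steps $(Z_j)$ and $(Z_j')$, using conditional laws. The \emph{swap} at a block $J$ is the permutation which exchanges $J_0$ and $J_1$ by translation. Apply to both sequences the same independent, uniformly distributed element of the group generated by the swaps. This group maps blocks to blocks of the same size. So the marginal laws and the hypotheses are preserved, and the joint law becomes invariant under every swap. This is our coupling.

Let $\lambda_j:=\Lambda_h\log(Z_j)_{0,1}$, define $\lambda_j'$ similarly, and put $t_J:=h|J|\in[2^{-l(J)},2^{1-l(J)}]$. By (\ref{LYest}), the schemes satisfy the inequalities assumed in Lemma \ref{LemDet}, with $\rho_j$ depending only on $K$ and the steps, and $\|\rho_j\|_{2p}\le Ch^{5/2}$. It remains to estimate $\delta$, $N$ and $D(k)$.

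By the Baker--Campbell--Hausdorff formula,
\begin{equation}\label{bch}
\ell_I=\sum_{j\in I}\lambda_j+\sum_{J\subseteq I,\,|J|>1}(T_J+U_J),\qquad T_J:=\tfrac12[\ell_{J_0},\ell_{J_1}],
\end{equation}
where $U_J$ is a fixed combination of brackets of length three and four in $\ell_{J_0},\ell_{J_1}$. List the blocks $J\subseteq I$ in order of increasing size. The swap at $J$ changes the sign of $T_J$ and preserves the sum of the preceding terms. If real variables $(S,T)$ and $(S,-T)$ have the same law and $s\geq2$, then Bonami's two-point inequality and Minkowski's inequality give $\|S+T\|_s^2\le\|S\|_s^2+(s-1)\|T\|_s^2$. Therefore
\begin{equation}\label{orth}
\Big\|\sum_{J\subseteq I}\pi_kT_J\Big\|_s^2\le C\sum_{J\subseteq I}\|\pi_kT_J\|_s^2,
\end{equation}
and the same holds for $T_J'$ and for $T_J-T_J'$. Note that the $t_J$, over the blocks $J\subseteq I$ of a given size, sum to $t_I$, and that $\sum_{J\subseteq I}t_J^b\le Ct_I^b$ when $b>1$. Since $\pi_kU_J=0$ for $k\le2$, induction on $k$ in (\ref{bch}) and (\ref{orth}) gives
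\begin{equation}\label{moments}
\|\pi_k\ell_I\|_s+\|\pi_k\ell_I'\|_s\le Ct_I^{k/2},\qquad 1\le k\le4,\quad s<\infty.
\end{equation}

\emph{Estimate of $\delta$.} Take $q=8p$ and put $a_m:=\varepsilon_q(m)+(hm)^{1/2}$, so that $\sum_ma_m\le Ca$. In each of the sums $\sum_{j\in I}\lambda_j$ and $\sum_{j\in I}\lambda_j'$, the terms of weight three are independent and centred, so they contribute $O(ht_I^{1/2})$ in $L^q$. The terms of higher weight contribute $O(ht_I)$. In particular
\begin{equation}\label{level2}
\|D_I\|_{8p}\le Cha_{|I|}.
\end{equation}
At level three, $\pi_3U_J=\pi_3U_J'$ and $\|\pi_3(T_J-T_J')\|_{4p}\le Cha_{|J|/2}\,t_J^{1/2}$. By (\ref{orth}),
\[
\|\pi_3(\ell_I-\ell_I')\|_{4p}\le Cht_I^{1/2}+Ch\Big(t_I\sum_ma_m^2\Big)^{1/2}\le Chat_I^{1/2}.
\]
At level four, it follows that $\|\pi_4(T_J-T_J')\|_{2p}\le Chat_J$. Each term of $\pi_4(U_J-U_J')$ is a bracket of one $D_{J_i}$ with two first levels, so its norm is at most $Cha_{|J|/2}\,t_J$. Hence
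\[
\|\pi_4(\ell_I-\ell_I')\|_{2p}\le Cht_I+Cha\Big(\sum_{J\subseteq I}t_J^2\Big)^{1/2}+Cht_I\sum_ma_m\le Chat_I.
\]
For $k=2,3,4$ we have $\frac{k-2}2-\alpha(k-\mu)\ge\alpha(\mu-2)>0$. Bounding the maximum in $\delta$ by a sum gives, for large $p$,
\[
\E\delta^{2p}\le(Cha)^{2p}\sum_{l\geq0}2^l\,2^{-2p\alpha(\mu-2)l}\le(Cha)^{2p}.
\]

\emph{Estimate of $N$.} Let $\Omega_I$ be the event that the unprimed sequence violates the regularity condition on $I$, and let $N_1$ be the number of blocks on which it does. By (\ref{moments}), for all large $s$,
\begin{equation}\label{bad}
\PP(\Omega_I)\le C_s\sum_{i\ge0}2^i\big(2^{-(l(I)+i)/2}2^{\alpha i}\big)^s\le C_s2^{-l(I)s/2}.
\end{equation}
The minimal blocks with a violation are disjoint, and $N_1$ is at most the sum of $l(I)+1$ over them. Events $\Omega_I$ on disjoint blocks are independent. Summing over all families of disjoint blocks, we get for any $b>0$
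\[
\E e^{bN_1}\le\prod_I\big(1+e^{b(l(I)+1)}\PP(\Omega_I)\big)\le\exp\Big(C_s\sum_{l\ge0}2^le^{b(l+1)}2^{-ls/2}\Big).
\]
This is finite if $s$ is large. The primed sequence is treated in the same way. By the Cauchy--Schwarz inequality, every exponential moment of $N$ is bounded uniformly in $n$.

\emph{Estimate of $D(k)$.} The set $\{1,\dots,k\}$ is a disjoint union of at most one block of each size, so $\|D(k)\|_{2p}\le Cha$ by (\ref{level2}). In $\max_k|D(k)|$, the terms of weight three contribute $O(h)$ by Doob's inequality. Let $m_0$ be the least block size with $m_0\ge L$. The remaining part is at most
\[
h\sum_{m\ge L}\max_{|J|=m}|\Delta_J|+h\max_{|J|=m_0}\sum_{j\in J}(|B_j|+|B_j'|).
\]
In $L^{q\vee L}$, a maximum over at most $2^L$ variables costs a factor of at most $2$. A sum of $m$ independent copies of a variable with an exponential moment has $L^s$ norm at most $C(m+s)$, uniformly in $s$. Thus
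\[
\Big\|\max_k|D(k)|\Big\|_{2p}\le Ch\Big(L+\sum_{m\ge L}\varepsilon_{q\vee L}(m)\Big).
\]

When all blocks of size one are regular, let $R_k$ be the bound in Lemma \ref{LemDet}. H\"older's inequality gives the stated estimates on this event. Otherwise let $R_k:=C\sum_j(|\lambda_j|+|\lambda_j'|+\rho_j)$, which is an error bound because $|E_\ell-\Id|\le C|\ell|$. This variable has $L^{2p}$ norm at most $Cn$. By (\ref{bad}), it is used with probability smaller than any power of $h$, so its contribution is $O(h)$.
\end{proof}

\subsection{Coupling of areas}\label{SecAreas}

Write $\bW=(W_j)_{j\le2^L}$. For $v\in\R^{2^L}$ and $b\in\cA$, let $vb:=(v_jb)_j\in\cA^{2^L}$. For a function $F$ on $\cA^{2^L}$, let $\partial_v^kF(x)$ be the $k$th derivative of $b\mapsto F(x+vb)$ at $0$, and let $\partial_j$ be the gradient in the $j$th area. A dot denotes contraction of tensors over $\cA$.

\begin{notation}
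Let $u_J:=|J|^{-1}\mathbf 1_J$. Let $J^*$ be the block of which $J$ is a half, and put $u_J^-:=u_{J^*}$. For the block of depth zero, put instead $J^*:=J$ and $u_J^-:=0$. Define $d_J:=u_J-u_J^-$ and $v_{J,s}:=u_J^-+sd_J$ for $s\in[0,1]$.
\end{notation}

The vector $v_{J,s}$ is supported in $J^*$. Its entries, and its squared Euclidean norm, are at most $1/|J|$. For a smooth function $\Psi$ with $\Psi(0)=0$, telescoping gives
\begin{equation}\label{tele}
\Psi(u_{\{j\}})=\sum_{J\ni j}\int_0^1\frac d{ds}\Psi(v_{J,s})\,ds.
\end{equation}
Suppose that $X$ is Gaussian in $\cA^{2^L}$ with invertible covariance $\mathcal C$. Define $\zeta(v)\in\cA$ by $b\cdot\zeta(v)=\langle vb,\mathcal C^{-1}(X-\E X)\rangle$. Then $\mathrm{Var}(b\cdot\zeta(v))=\langle vb,\mathcal C^{-1}vb\rangle$, and
\begin{equation}\label{CM}
\E F(X+vb)=\E\Big[F(X)\exp\big(b\cdot\zeta(v)-\tfrac12\mathrm{Var}(b\cdot\zeta(v))\big)\Big].
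\end{equation}
Differentiating in $b$ gives $\E\,\partial_v^kF(X)=\E[F(X)\,{:}\zeta(v)^{\otimes k}{:}]$, where the colons denote the Wick power.

\begin{lemma}\label{LemFlow}
Let $X^\theta\in\cA^{2^L}$, $\theta\in[0,1]$, be a continuous process, and let $H_J^\theta\in\cA$ be measurable processes, bounded in $L^2$. Suppose that, for smooth compactly supported $F$ and $0<\theta<1$,
\begin{equation}\label{cont}
\frac d{d\theta}\E F(\bW,X^\theta)=\sum_J\E\big[\partial_{d_J}F(\bW,X^\theta)\cdot H_J^\theta\big],
\end{equation}
where the derivatives act on the second argument. Then there is a triple $(\bW,X,X')$ such that $(\bW,X)$ and $(\bW,X')$ have the laws of $(\bW,X^0)$ and $(\bW,X^1)$, and
\begin{equation}\label{seminorm}
\big\|\,|X-X'|_{\bW}\big\|_q\le\int_0^1\Big\|\,\Big|\sum_Jd_JH_J^\theta\Big|_{\bW}\Big\|_q\,d\theta
\end{equation}
for every $q\ge1$ and every seminorm $|\cdot|_{\bW}$ depending measurably on $\bW$. In particular, for every block $I$,
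\begin{equation}\label{blocksum}
\Big\|\sum_{j\in I}(X_j-X_j')\Big\|_q\le2\max_{|J|\ge|I|}\int_0^1\|H_J^\theta\|_q\,d\theta.
\end{equation}
\end{lemma}

\begin{proof}
We use the superposition principle \cite[Theorem 8.2.1]{AGS}. It states that if a weakly continuous family $\nu_\theta$ of probability measures on a Euclidean space solves the continuity equation with a Borel velocity $V_\theta$, and $\int_0^1\int|V_\theta|^2d\nu_\theta d\theta<\infty$, then there is a random integral curve of $V$ with marginals $\nu_\theta$.

By (\ref{cont}), this applies to the laws of $(\bW,X^\theta)$, with velocity $(0,\E[\sum_Jd_JH_J^\theta\,|\,\bW,X^\theta])$. The first component of the curve is constant. Let $X,X'$ be the endpoints of the second. Minkowski's inequality and the conditional Jensen inequality give (\ref{seminorm}). Finally, $\sum_{j\in I}d_J(j)=0$ when $|J|<|I|$, while
\begin{equation}\label{overlap}
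\sum_{|J|=m}\Big|\sum_{j\in I}d_J(j)\Big|=\frac{|I|}m,\qquad m\ge|I|.
\end{equation}
This gives (\ref{blocksum}).
\end{proof}

\begin{lemma}\label{LemGauss}
There is a coupling of i.i.d.\ sequences $(W_j,A_j)_{j\le2^L}$ and $(W_j,B_j)_{j\le2^L}$, where $A$ is L\'evy area and $B$ is given by (\ref{subst}), such that for $|J|=m$ and $q\ge2$,
\begin{equation}\label{gaussblock}
\Big\|\sum_{j\in J}(A_j-B_j)\Big\|_q\le C_d\,q^{3/2}m^{-1/2}(1+q/m)^{5/2}.
\end{equation}
Moreover, for linear maps $Q_j:\cA\to\R^e$ depending measurably on $\bW$, and $c_J:=\sum_jd_J(j)Q_j$,
\begin{equation}\label{weighted}
\Big\|\sum_jQ_j(A_j-B_j)\Big\|_p\le C\sum_mm^{-1/2}\Big(\sum_{|J|=m}\|c_J\|_{2p}^2\Big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
By the Fourier expansion of L\'evy area \cite{KPW,Wik}, we may take
\[
A=\sum_{r\ge1}\frac1{2\pi r}[\xi_r',\xi_r+\sqrt2W],
\]
where $W,\xi_r,\xi_r'$ are independent standard Gaussian vectors in $\R^d$. Let $\Gamma(v,w)$ be the symmetric bilinear map for which $\Gamma(v,v)$ is the covariance matrix of $[\xi_1',v]$. If $b\in\cA$ is regarded as an antisymmetric matrix, then $b\cdot\Gamma(v,v)b=|bv|^2$. Given $W$ and the $\xi_r$, the area $A$ is centred Gaussian with covariance
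\[
S:=\sum_r(2\pi r)^{-2}\,\Gamma(\xi_r+\sqrt2W,\xi_r+\sqrt2W).
\]
Its conditional mean $\Sigma:=\E[S|W]=\frac1{12}(\Id+\Gamma(W,W))$ is the covariance of $B$ given $W$.

We need two facts about $S$. First, $|S^{-1}|$ has an exponential moment. Indeed, if $\bar\xi$ is the mean of $\xi_1,\dots,\xi_R$, then
\[
b\cdot Sb\ge(2\pi R)^{-2}\sum_{r\le R}|b(\xi_r-\bar\xi)|^2.
\]
The Wishart matrix $\sum_{r\le R}(\xi_r-\bar\xi)(\xi_r-\bar\xi)^\top$ is at least $\frac R4\Id$ outside an event of probability $Ce^{-cR}$. So $\PP(|S^{-1}|>CR)\le Ce^{-cR}$.

Second, let $\Psi$ be a matrix valued function of $S$ which is bounded and has a bounded continuous derivative. Gaussian integration by parts in the $\xi_r$ gives
\begin{equation}\label{stein}
\E[(S-\Sigma)\cdot\Psi(S)\,|\,W]=\E[\tau\cdot D\Psi(S)\,|\,W],
\end{equation}
where
\[
\tau:=2\sum_r(2\pi r)^{-4}\sum_{i=1}^d\Gamma(e_i,\xi_r+2\sqrt2W)\otimes\Gamma(e_i,\xi_r+\sqrt2W).
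\]
Since $|\tau|\le C\sum_rr^{-4}(|\xi_r|^2+|W|^2)$, it too has an exponential moment.

Take independent copies of all these variables, indexed by $j$, with $z_j,z_j'$ independent of the rest. Let $\cG$ be generated by $\bW$ and all copies of the $\xi_r$, and put $X_j^\theta:=\sqrt{1-\theta}A_j+\sqrt\theta B_j$. Given $\cG$, the $X_j^\theta$ are independent centred Gaussians with covariances $\mathcal C_j:=(1-\theta)S_j+\theta\Sigma_j$, and $|\mathcal C_j^{-1}|\le12\vee|S_j^{-1}|$. The derivative of a Gaussian expectation in the covariance is half the expected Hessian. Using this before and after (\ref{stein}), we obtain
\[
\frac d{d\theta}\E F(\bW,X^\theta)=-\frac12\sum_j\E[(S_j-\Sigma_j)\cdot\partial_j^2F]=-\frac{1-\theta}4\sum_j\E[\tau_j\cdot\partial_j^4F].
\]
Here we may replace each $\tau_j$ by its symmetrisation. Apply (\ref{tele}) to $\tau_j\cdot\partial_v^4F$, whose derivative along $v=v_{J,s}$ is $4\tau_j\cdot\partial_{d_J}\partial_v^3F$. Then remove the three derivatives $\partial_v$ by (\ref{CM}), conditionally on $\cG$. This gives (\ref{cont}) with
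\[
H_J^\theta:=-(1-\theta)\int_0^1\Big(\sum_{j\in J}\tau_j\Big)\cdot{:}\zeta(v_{J,s})^{\otimes3}{:}\,ds,\qquad\zeta(v)=\sum_jv_j\mathcal C_j^{-1}X_j^\theta.
\]
For $|J|=m$, the conditional covariance of $\zeta(v_{J,s})$ has norm at most $m^{-2}\sum_{j\in J^*}|\mathcal C_j^{-1}|$. Gaussian moment bounds and the two exponential moments above yield
\[
\|H_J^\theta\|_q\le Cq^{3/2}m^{-3}\Big\|\sum_{j\in J}|\tau_j|\Big\|_{2q}\Big\|\sum_{j\in J^*}|\mathcal C_j^{-1}|\Big\|_{3q}^{3/2}\le Cq^{3/2}m^{-3}(m+q)^{5/2}.
\]
Now (\ref{gaussblock}) follows from (\ref{blocksum}).

For (\ref{weighted}), apply (\ref{seminorm}) with $|x|_{\bW}:=|\sum_jQ_jx_j|$. We must bound $\|\sum_Jc_JH_J^\theta\|_p$. Given $\cG$, the variable $H_J^\theta$ is centred and is a function of $(X_j^\theta)_{j\in J^*}$. So, among the blocks of size $m$, the left halves give conditionally independent centred terms, and so do the right halves. The Marcinkiewicz--Zygmund inequality gives
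\[
\Big\|\sum_{|J|=m}c_JH_J^\theta\Big\|_p^2\le C\sum_{|J|=m}\|c_J\|_{2p}^2\|H_J^\theta\|_{2p}^2\le\frac Cm\sum_{|J|=m}\|c_J\|_{2p}^2.
\]
Taking square roots and summing over $m$ completes the proof.
\end{proof}

A general area has no conditional density, so we add a Gaussian perturbation at every dyadic scale.

\begin{lemma}\label{LemGeneral}
Let $(W,B)$ be the increment and area of a step with $\Cov(B)=\frac14\Id$. Let $G$ be centred Gaussian in $\cA$ with the same covariance, independent of $W$. There is a coupling of i.i.d.\ sequences $(W_j,B_j)_{j\le2^L}$ and $(W_j,G_j)_{j\le2^L}$ such that, for every $q_0$, every $2\le q\le q_0L$ and every block $J$,
\[
\Big\|\sum_{j\in J}(B_j-G_j)\Big\|_q\le C_{q_0}L^3.
\]
\end{lemma}

\begin{proof}
Constants in this proof may depend on $q_0$. Choose $c$ with $\E e^{2c|B|}<\infty$, and put
\[
\hat B_j:=B_j\mathbf 1_{\{|B_j|>2L/c\}},\qquad b_j:=B_j-\hat B_j+\E[\hat B_j|W_j].
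\]
Then $|b_j|\le CL$, $\E[b_j|W_j]=0$, $\E|b_j|^3\le C$ and $|\Cov(b_j)-\frac14\Id|\le Ce^{-L}$. Also $\E\exp(c\sum_j|\hat B_j|)\le(1+Ce^{-2L})^{2^L}\le C$, whence
\begin{equation}\label{trunc}
\Big\|\sum_j|B_j-b_j|\Big\|_q\le Cq.
\end{equation}

Let $\Xi:=L^2\sum_Jd_Jg_J$, where the $g_J$ are independent standard Gaussians in $\cA$. By (\ref{overlap}), the sum of $\Xi$ over any block has $L^q$ norm at most $CL^2\sqrt q$. Take $(W_j,b_j)_j$, $(G_j)_j$ and $\Xi$ independent, and put
\[
X_j^\theta:=\bar\theta\,b_j+\sqrt\theta G_j+\Xi_j,\qquad\bar\theta:=\sqrt{1-\theta}.
\]
Given $(W_j,b_j)_j$, this is a Gaussian vector. Its covariance dominates that of $\sqrt\theta G$ and that of $\Xi$, and the latter is invertible. Since $v_{J,s}$ is a combination of at most $L+1$ of the $d_I$, with coefficients in $[0,1]$, we get for $|J|=m$ and $b\in\cA$
\[
\mathrm{Var}(b\cdot\zeta(v_{J,s}))\le\sigma^2|b|^2,\qquad\sigma^2:=\frac4{\theta m}\wedge\frac2{L^3}.
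\]

Given $\bW$, the variable $b_j$ is centred and independent of $X^\theta-\bar\theta u_{\{j\}}b_j$. So Taylor's formula in $b_j$ and integration by parts in $G_j$ give $\frac d{d\theta}\E F=\frac12\sum_j\E\Psi_j(u_{\{j\}})$, where, omitting the argument $\bW$,
\[
\Psi_j(v):=\tfrac14\,\mathrm{tr}\,\partial_v^2F(X^\theta)-\int_0^1b_j^{\otimes2}\cdot\partial_v^2F(X^\theta-t\bar\theta\,vb_j)\,dt.
\]
Fix $J\ni j$ and $s$. Write $\zeta:=\zeta(v_{J,s})$, let $\nu_j$ be the conditional variance of $b_j\cdot\zeta$, and put $\mathcal E_j(t):=\exp(t\,b_j\cdot\zeta-t^2\nu_j/2)$. By (\ref{CM}) and its derivatives in the direction $b_j$,
\[
\frac d{ds}\E\Psi_j(v_{J,s})=\E[\partial_{d_J}F(X^\theta)\cdot w_{j,J,s}],\qquad
w_{j,J,s}:=\tfrac12\zeta+b_j\int_0^1\big(t\bar\theta\,\mathcal E_j''(-t\bar\theta)-2\mathcal E_j'(-t\bar\theta)\big)dt.
\]
By (\ref{tele}), equation (\ref{cont}) holds with $H_J^\theta:=\frac12\int_0^1\sum_{j\in J}w_{j,J,s}\,ds$.

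We have $q\nu_j\le q\sigma^2|b_j|^2\le C$ and $\mathcal E_j''(t)=((b_j\cdot\zeta-t\nu_j)^2-\nu_j)\mathcal E_j(t)$. So, for $|t|\le1$, the conditional $L^q$ norm of $\mathcal E_j''(t)$ is at most $Cq\sigma^2|b_j|^2$. Since $\mathcal E_j'(0)=b_j\cdot\zeta$, the vector $w_{j,J,s}$ equals $2(\frac14\Id-b_jb_j^\top)\zeta$ up to a term of conditional norm $Cq\sigma^2|b_j|^3$. The inequalities of Hoeffding and Bernstein now give
\begin{align*}
\|H_J^\theta\|_q&\le C\sqrt q\,\sigma\Big\|\sum_{j\in J}\big(\tfrac14\Id-b_jb_j^\top\big)\Big\|_q+Cq\sigma^2\Big\|\sum_{j\in J}|b_j|^3\Big\|_q\\
&\le CL^3\sqrt m\,\sigma+CL\sigma^2(m+L^4).
\end{align*}
As $\int_0^1\sigma\,d\theta\le Cm^{-1/2}$ and $\int_0^1\sigma^2d\theta\le C\min(L/m,L^{-3})$, we obtain $\int_0^1\|H_J^\theta\|_qd\theta\le CL^3$.

Lemma \ref{LemFlow} therefore couples $b+\Xi$ with $G+\Xi'$, where $\Xi'$ has the law of $\Xi$, so that their block sums differ by at most $CL^3$ in $L^q$. Attach $(B,\Xi)$ to the first and $(G,\Xi')$ to the second by their conditional laws. The result follows from (\ref{trunc}) and the bound on the block sums of $\Xi$ and $\Xi'$.
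\end{proof}

\subsection{Convergence rates and their optimality}\label{SecEnd}

\begin{proof}[Proof of Theorem \ref{ThmGauss}]
Apply Lemma \ref{LemTransfer} to the Brownian step and the ODE step, with $\varepsilon_q(m)$ the right side of (\ref{gaussblock}). For fixed $q$ we have $\sum_m\varepsilon_q(m)\le C$ and
\[
\sum_{m\ge L}\varepsilon_{q\vee L}(m)\le CL^{3/2}\sum_{m\ge L}m^{-1/2}\le CL.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmDavie}]
We use the coupling of Lemma \ref{LemGauss}, and complete $(W_j,A_j)_j$ to a Brownian motion. The reduction to a weighted sum of areas follows \cite{DavieKMT}.

Write the increment in (\ref{milstein}) as $\sqrt h\,\sigma(x)W_k+h\chi(x,W_k)+h\,g(x)B_k$. The map $g$ is bounded and Lipschitz, and so is $\chi(\cdot,w)$, with constant $C(1+|w|^2)$. Let $\bar x_k=\bar x_{k-1}+\sqrt h\,\sigma(\bar x_{k-1})W_k$ be the Euler scheme from $x_0$. Put $M_k:=\sqrt h\sum_iW_k^iD\sigma_i(\bar x_{k-1})$, and define
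\[
\hat x_k=(\Id+M_k)\hat x_{k-1}+h\chi(\bar x_{k-1},W_k)+h\,g(\bar x_{k-1})B_k,\qquad \hat x_0=0.
\]
We first work in the filtration of $(W_j,B_j)_j$ alone. The inequalities of Burkholder and Gronwall give $\|x_k-\bar x_k\|_{2p}\le C\sqrt h$. As $D\sigma$ is Lipschitz, $w:=x-\bar x-\hat x$ then satisfies $w_k=(\Id+M_k)w_{k-1}+r_k$, where the $r_k$ are martingale differences with $\|r_k\|_p\le Ch^{3/2}$. The same two inequalities give $\|w_k\|_p\le Ch$.

On each step, $\sigma_j(x(t))-\sigma_j(x(s))-\sum_i\sigma_{ij}(x(s))(\mathsf W_t^i-\mathsf W_s^i)$ is $O(h)$ in every $L^p$. So $x(kh)$ satisfies (\ref{milstein}) with $A_k$ in place of $B_k$, up to martingale differences of size $h^{3/2}$. The preceding argument therefore applies to it as well, in the Brownian filtration. Since $\bar x$ and $M$ depend only on $\bW$, subtraction gives
\[
\|x(kh)-x_k\|_p\le Ch+h\Big\|\sum_jQ_j(A_j-B_j)\Big\|_p,
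\]
where $Q_j:=\Pi_{j,k}\,g(\bar x_{j-1})$ for $j\le k$, $Q_j:=0$ for $j>k$, and $\Pi_{j,k}:=(\Id+M_k)\cdots(\Id+M_{j+1})$.

For $i\le j\le k$ we have $\Pi_{i,k}=\Pi_{j,k}\Pi_{i,j}$, and both $\Pi_{i,j}-\Id$ and $\bar x_j-\bar x_i$ are $O(\sqrt{h(j-i)})$ in every $L^p$. Hence $\|Q_j\|_{2p}\le C$ and $\|Q_i-Q_j\|_{2p}\le C\sqrt{h(j-i)}$. If $J$ has positive depth, then $c_J$ is the mean of $Q$ over $J$ minus its mean over $J^*$. Thus $\|c_J\|_{2p}^2\le Ch|J|$, unless $J$ has depth zero or $J^*$ contains both $k$ and $k+1$. There are at most two such blocks of each size, and for them $\|c_J\|_{2p}\le C$. So $\sum_{|J|=m}\|c_J\|_{2p}^2\le C$ for every $m$, and (\ref{weighted}) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmGeneral}]
Apply Lemma \ref{LemGeneral} to $Z$ and to the Brownian step, and glue the two couplings along $(W_j,G_j)_j$. In Lemma \ref{LemTransfer} we can then take $\varepsilon_q(m)$ and $\varepsilon_{q\vee L}(m)$ at most $CL^3$. There are $L+1$ block sizes.
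\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmLower}]
Let $f(e_0)=0$, and let $f(e_i)$ be smooth and compactly supported, with $f(e_i)(x,a)=(e_i,\frac12[x,e_i])$ on the unit ball of $\R^d\oplus\cA$. Until it leaves this ball, the solution from $0$ is the component of $\log X_{0,t}$ in $\R^d\oplus\cA$. Put $m:=\lfloor\sqrt n\rfloor$. For any step, the solution stays in the ball during the first $m$ pieces with probability tending to one. This follows from Doob's inequality at the grid times, and from the moments of $\|Z\|_{4\text{-}var}$ between them. On this event, writing $y_k=(x_k,a_k)$,
\[
x_k-x_{k-1}=\sqrt hW_k,\qquad T_k:=a_k-a_{k-1}-\tfrac12[x_{k-1},x_k]=hB_k,\qquad k\le m.
\]
Let primes refer to the exact solution, and put $\epsilon:=\max_k|y_k-y_k'|$. When both solutions stay in the ball, $|T_1-T_1'|\le|y_1-y_1'|$ and $|T_k-T_k'|\le C\epsilon$.

(i) A coordinate of L\'evy area has density $1/\cosh(\pi t)$. A coordinate of (\ref{subst}) has Laplace transform $e^{t^2/24}(1-t^2/12)^{-1}$ for $|t|<\sqrt{12}$. The two laws differ, so under any coupling they are at distance at least $c$ with probability at least $2c$. This gives the first assertion. Moreover $\max_{k\le m}|(T_k')_{12}|/(h\log m)$ tends to $1/\pi$ in probability, while the same quantity for $T$ is at most $1/\sqrt{12}+o(1)$ in probability. Since $\sqrt{12}>\pi$, we get $\epsilon\ge ch\log n$ with probability tending to one.

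(ii) Summation by parts gives
\[
\Big|\sum_{k\le m}(T_k-T_k')\Big|\le C\epsilon\Big(1+\sum_{k\le m}\big(|x_k-x_{k-1}|+|x_k'-x_{k-1}'|\big)\Big).
\]
The last factor is bounded in probability, because $m\sqrt h\le1$. By the central limit theorem, $h^{-3/4}\sum_{k\le m}T_k$ and $h^{-3/4}\sum_{k\le m}T_k'$ converge in law to centred Gaussians with covariances $\Cov(B)$ and $\frac14\Id$. These limits differ. So, for large $n$ and any coupling, the two sums are at distance at least $ch^{3/4}$ with probability bounded below, and the same is then true of $\epsilon$.
\end{proof}

\end{document}
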